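\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathrm{BC}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OC}{\mathcal{O}_C}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{subsubsection}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title[Intersections with Banach--Colmez spaces]{Transverse intersections with Banach--Colmez spaces via undetermined coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
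Let $C$ be a complete algebraically closed $p$-adic field. We give a short proof of the theorem of Howe and Li that a transverse intersection in $C^n$ of a perfectoid Banach--Colmez space with a $C$-analytic manifold of complementary dimension is a $\Qp$-analytic manifold of dimension $n$. In suitable affine coordinates, the intersection is locally the graph of a power series in $n$ variables whose coefficients come from a recursion without denominators. This recursion replaces the implicit function theorem for analytic Banach manifolds on which the original proof rests.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $C \supseteq \Qp$, complete for an absolute value with $|p|=1/p$, and write $\OC$ for its ring of integers. Denote by $\FF$ the Fargues--Fontaine curve of $C^\flat$ and by $\infty$ its distinguished point with residue field $C$. A vector bundle $\cE$ of rank $n$ on $\FF$ gives rise to two spaces: the $\Qp$-Banach space $\BC(\cE):=H^0(\FF,\cE)$ and the fiber $E\cong C^n$ at $\infty$. They are linked by the evaluation map $\iota:\BC(\cE)\rightarrow E$, which is continuous and $\Qp$-linear.

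Call a $C$-analytic submanifold $M\subseteq E$ \emph{transverse} to $\BC(\cE)$ if
\[ T_{M,\iota(b)}+\iota(\BC(\cE))=E \quad \text{for all } b\in\iota^{-1}(M). \]
If $M$ is a transverse linear subspace whose codimension is the degree of $\cE$, then $\iota^{-1}(M)\cong\Qp^n$ by the classification of vector bundles on $\FF$. Howe \cite{Howe} asked what remains of this when $M$ is curved, and Howe and Li \cite{HL} answered with the following theorem. Our purpose is to prove it more simply.

\begin{maintheorem}[Howe--Li]\label{thm.main}
Suppose $\cE$ has rank $n$, degree $d$, and Harder--Narasimhan slopes in $[0,1]$. For every $C$-analytic submanifold $M\subseteq E$ of codimension $d$ that is transverse to $\BC(\cE)$, the set $\iota^{-1}(M)$ is a $\Qp$-analytic submanifold of $\BC(\cE)$ of dimension $n$.
\end{maintheorem}

\begin{remark}
For slopes in $[0,1)$ the map $\iota$ is injective (see Remark \ref{rem.closed}), so $\iota^{-1}(M)$ is the intersection $M\cap\BC(\cE)$ and Theorem \ref{thm.main} is exactly the main theorem of \cite{HL}. The extension to slope $1$ is noted in the introduction of that paper.
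\end{remark}

For $\cE=\cO(1/n)$ every smooth hypersurface is transverse. One thus recovers the following result of \cite{HL}, which for $n=2$ is the local form of the relativistic $p$-adic sunscreen conjecture of \cite{Howe}.

\begin{maincorollary}\label{cor.germ}
Take $\cE=\cO(1/n)$, and let $F$ be a $C$-analytic function near $0\in E$ with $F(0)=0$ and $dF_0\neq 0$. Then the zeros of $F\circ\iota$ in a suitable open neighborhood of $0\in\BC(\cE)$ form a space homeomorphic to $\Zp^n$.
\end{maincorollary}

\subsection{Proofs}

\subsubsection{Sketch of proof via undetermined coefficients}
The linear case, applied to a tangent space of $M$, gives coordinates $(t,y)\in\Qp^n\times C^d$ on $\BC(\cE)$ in which $\iota^{-1}(M)$ is locally cut out by
\[ y=R(\iota(t,y)), \]
where $R$ is a power series over $C$ beginning in degree two. After rescaling, $\iota$ and $R$ are integral. The classical implicit function theorem does not apply, because $\iota$ is only $\Qp$-linear in $y$ and $C$ has infinite dimension over $\Qp$. But the free variables $t_1,\ldots,t_n$ lie in $\Qp$, so $\iota$ acts on a power series in $t$ one coefficient at a time. If we substitute $y=\sum g_\alpha t^\alpha$, the equation therefore defines each $g_\alpha$ in terms of the earlier ones. No division occurs, so the $g_\alpha$ are integral and the series converges on $(p\Zp)^n$. A congruence modulo powers of $p$ shows that there are no other solutions nearby.

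\subsubsection{Comparison with the proofs of Howe and Li}
The proof in \cite[\S3]{HL} takes place in the category of infinite-dimensional $\Qp$-analytic manifolds. Its non-linear step is the implicit function theorem for that category, quoted from \cite[5.6.7]{Bourbaki}, where it is stated without proof. A second argument, carried out for Corollary \ref{cor.germ} in \cite[\S4]{HL}, rewrites the problem as a Maurer--Cartan equation and applies a forthcoming representability theorem of Li.

Here the entire non-linear step is Lemma \ref{lem.hensel}, which is proved from scratch by two inductions. It needs no fixed point theorem and no majorants, and analytic maps of Banach spaces enter only through the definition needed to state the result. The Hahn--Banach theorem is not used. Neither is the closed embedding lemma \cite[Lemma 2.2.6]{HL}, whose proof puts a Hausdorff topology on $H^1(\FF,\cE(-\infty))$. The results we quote are the open mapping theorem and the classification and cohomology of vector bundles on $\FF$, all of which are also used in \cite{HL}.

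\subsubsection{Sources of the ideas}
The linear step (Lemma \ref{lem.coordinates}) is not new. Its dimension count and the idea of splitting the linearized equation over $\Qp$ come from \cite[\S2]{HL}, and we build the splitting from an orthonormal basis as in \cite[\S1]{SerreBanach}. Rescaling until a formal solution has integral coefficients is the device used for the finite-dimensional ultrametric inverse function theorem in \cite[Part II, Chapter II]{SerreLie}. Our observation is that this device still works when the operator $\iota$ is inserted into the equation.

Solving an equation degree by degree with a right inverse of its linearization is also classical in deformation theory \cite{KNS}. Our series plays the role of the universal Maurer--Cartan solution of \cite[\S4.3]{HL}, and our uniqueness argument is an integral form of the estimates in \cite[\S3.1 and \S4.3]{HL}. For other versions of Hensel's lemma involving additive operators, see \cite{Kuhlmann}.

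\subsection{Outline}
Section \ref{s.prelim} fixes definitions and constructs the coordinates $(t,y)$. In \S\ref{ss.example} we write out the first terms of the series for a parabola. The general recursion is treated in \S\ref{ss.hensel}, and Theorem \ref{thm.main} and Corollary \ref{cor.germ} are deduced in \S\ref{ss.proof}.

\section{Preliminaries}\label{s.prelim}

\subsection{Banach spaces}
The open mapping theorem \cite[Proposition 8.6]{Schneider} says that a continuous linear surjection of $\Qp$-Banach spaces is open.

\subsubsection{}
We use the definitions of \cite[\S2.1 and \S3.2]{HL}. A map between open subsets of $\Qp$-Banach spaces is \emph{analytic} if around each point $u$ it has an expansion $u+h\mapsto\sum_{k\geq 0} f_k(h)$ on some ball $\|h\|\leq r$, where $f_k$ is a continuous homogeneous polynomial of degree $k$ and $\|f_k\|r^k\rightarrow 0$. A subset $N$ of a Banach space is a \emph{submanifold of dimension $n$} if each point of $N$ has an open neighborhood $U$ with a bijection $\phi$ onto an open subset of a Banach space $\Qp^n\times B$, such that $\phi$ and $\phi^{-1}$ are analytic and $N\cap U=\phi^{-1}(\Qp^n\times\{0\})$. Such a subset is automatically locally closed.

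\subsubsection{}\label{sss.graph}
Throughout we write
\[ D:=(p\Zp)^n\times(p\OC)^d, \]
an open subset of $\Qp^n\times C^d$. Let $G\in\OC[[T_1,\ldots,T_n]]^d$ have no constant term. The two shears $(t,y)\mapsto(t,y\pm G(t))$ are mutually inverse bijections of $D$. They are analytic, with $r=|p|$: for $t\in(p\Zp)^n$ the series $G(t+T)$ again has integral coefficients, so its homogeneous parts have norm at most $1$. One of them carries the graph $\{(t,y)\in D \mid y=G(t)\}$ onto $\{y=0\}$, so this graph is a submanifold of dimension $n$.

\subsection{Banach--Colmez spaces}
The Banach topology on $\BC(\cE)$ is the one it has as a closed subspace of $\prod_i\cE(U_i)$, for a finite affinoid cover $(U_i)$ of $\FF$. The map $\iota$ is continuous because it factors through some $\cE(U_i)$.

\subsubsection{}\label{sss.facts}
We quote the following from \cite[\S8.2]{FF}; see \cite[\S II.2]{FS} for the adic curve.
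\begin{enumerate}
\item Each vector bundle on $\FF$ is a direct sum of the stable bundles $\cO(\lambda)$ of slope $\lambda\in\mathbb{Q}$, and the $\lambda$ that occur are its Harder--Narasimhan slopes.
\item $H^1(\FF,\cO(\lambda))$ vanishes if and only if $\lambda\geq0$.
\item $H^0(\FF,\cO(\lambda))$ is $\Qp$ for $\lambda=0$ and vanishes for $\lambda<0$.
\end{enumerate}

\subsubsection{}\label{sss.modification}
Let $\cE$ be as in Theorem \ref{thm.main} and let $L:E\rightarrow C^d$ be a $C$-linear surjection. Evaluation at $\infty$ followed by $L$ gives an exact sequence
\[ 0\rightarrow\cE_L\rightarrow\cE\rightarrow\infty_*C^d\rightarrow0, \]
in which $\cE_L$ is a vector bundle of rank $n$ and degree $d-d=0$. Since $H^1(\FF,\cE)=0$,
\begin{equation}\label{eq.cohomology}
H^0(\FF,\cE_L)=\ker(L\iota) \quad\text{and}\quad H^1(\FF,\cE_L)=\coker(L\iota).
\end{equation}

\begin{lemma}\label{lem.coordinates}
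If $L\iota$ is surjective, then there is an isomorphism of $\Qp$-Banach spaces $\BC(\cE)\cong\Qp^n\times C^d$ under which $L\iota(t,y)=y$.
\end{lemma}

\begin{proof}
By \eqref{eq.cohomology} we have $H^1(\FF,\cE_L)=0$, so $\cE_L$ has no negative slope. Its degree is zero, so $\cE_L\cong\cO^n$ and $\ker(L\iota)\cong\Qp^n$.

Lift an $\mathbb{F}_p$-basis of $(\OC/p)^d$ to a family $(c_i)$ in $\OC^d$. By successive approximation modulo powers of $p$, each $y\in\OC^d$ is uniquely a sum $\sum a_ic_i$ with $a_i\in\Zp$ tending to $0$. Because $L\iota$ is open, the $c_i$ have preimages $b_i$ that form a bounded family. The formula $s(y):=\sum a_ib_i$ therefore extends to a continuous $\Qp$-linear section $s:C^d\rightarrow\BC(\cE)$ of $L\iota$. The required isomorphism is
\[ \BC(\cE)\rightarrow\ker(L\iota)\times C^d,\qquad b\mapsto\bigl(b-s(L\iota(b)),\,L\iota(b)\bigr), \]
with inverse $(v,y)\mapsto v+s(y)$.
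\end{proof}

\begin{example}\label{ex.1n}
For $\cE=\cO(1/n)$, the map $L\iota$ is surjective for every non-zero $L:E\rightarrow C$ (cf.\ \cite[Example 2.2.10]{HL}). Otherwise $\cE_L$ would have a summand of negative degree by \eqref{eq.cohomology}, and hence also a summand of positive degree and rank less than $n$. That summand would be a subsheaf of $\cO(1/n)$ of slope greater than $1/n$, contradicting stability.
\end{example}

\section{Proof via undetermined coefficients}

\subsection{An example}\label{ss.example}
This subsection is an illustration and is not used later. Take $\cE=\cO(1/2)$ and the parabola $x_1=x_2^2$ in $E=C^2$, the test case proposed in \cite{Howe}. In the coordinates given by Lemma \ref{lem.coordinates} for $L=x_1$, we have
\[ \iota(t,y)=(y,\,u+\sigma(y)),\qquad u=\omega_1t_1+\omega_2t_2, \]
for some $\omega_1,\omega_2\in C$ and a continuous $\Qp$-linear map $\sigma:C\rightarrow C$. The intersection has equation $y=(u+\sigma(y))^2$, and substituting this equation into itself gives
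\[ y=u^2+2u\,\sigma(u^2)+\Bigl(\sigma(u^2)^2+4u\,\sigma\bigl(u\,\sigma(u^2)\bigr)\Bigr)+\cdots. \]
Although $\sigma$ is not $C$-linear, each term is an ordinary homogeneous polynomial in $t_1,t_2\in\Qp$. For instance,
\[ \sigma(u^2)=\sigma(\omega_1^2)\,t_1^2+2\sigma(\omega_1\omega_2)\,t_1t_2+\sigma(\omega_2^2)\,t_2^2. \]

\subsection{The recursion}\label{ss.hensel}
We say that a power series has \emph{order at least two} if it has no constant or linear terms. For a multi-index $\alpha$, we write $|\alpha|$ for its total degree.

\begin{lemma}\label{lem.hensel}
Let $\iota:\Zp^n\times\OC^d\rightarrow\OC^n$ be any $\Zp$-linear map, and let $R\in\OC[[x_1,\ldots,x_n]]^d$ have order at least two. There is a series $G\in\OC[[T_1,\ldots,T_n]]^d$ of order at least two such that, for all $(t,y)\in D$,
\[ y=R(\iota(t,y)) \quad\Longleftrightarrow\quad y=G(t). \]
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis of $\Zp^n$. For coefficients $g_\alpha\in\OC^d$ to be determined, put
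\[ G:=\sum_{|\alpha|\geq2}g_\alpha T^\alpha,\qquad X:=\sum_{i=1}^n\iota(e_i,0)\,T_i+\sum_{|\alpha|\geq2}\iota(0,g_\alpha)\,T^\alpha. \]
Since $X$ has no constant term and $R$ has order at least two, $R(X)$ has order at least two, and its coefficient of $T^\alpha$ is an element of $\OC^d$ that depends only on the $g_\beta$ with $|\beta|<|\alpha|$. By induction on $|\alpha|$, define $g_\alpha$ to be this coefficient. Then $G=R(X)$.

All of these series are integral, so we may evaluate this identity at any $t\in(p\Zp)^n$. The monomials $t^\alpha$ lie in $\Zp$, and $\iota$ is $\Zp$-linear, hence also $p$-adically continuous. Thus $X(t)=\iota(t,G(t))$, and $y=G(t)$ solves $y=R(\iota(t,y))$.

Conversely, let $y,y'\in(p\OC)^d$ be two solutions for the same $t$, and suppose $y\equiv y' \pmod{p^k}$, as is the case for $k=1$. Then $\iota(t,y)$ and $\iota(t,y')$ are both divisible by $p$ and are congruent modulo $p^k$. The values at these two points of any monomial of degree at least two are therefore congruent modulo $p^{k+1}$, so
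\[ y=R(\iota(t,y))\equiv R(\iota(t,y'))=y' \pmod{p^{k+1}}. \]
By induction on $k$, we get $y=y'$.
\end{proof}

\subsection{Proof of the main result}\label{ss.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We work near a point $b\in\iota^{-1}(M)$. Replacing $M$ by $M-\iota(b)$, we may assume $b=0$. Since $M$ is a submanifold of codimension $d$, it is defined near $0$ by an equation
\[ L(x)=R(x), \]
where $L:E\rightarrow C^d$ is a $C$-linear surjection with kernel $T_{M,0}$ and $R$ is a convergent power series of order at least two. By transversality $L\iota$ is surjective, so Lemma \ref{lem.coordinates} lets us identify $\BC(\cE)$ with $\Qp^n\times C^d$ in such a way that $L\iota(t,y)=y$.

We now make $\iota$ and $R$ integral. As $\iota$ is continuous and linear, it is bounded, so we can choose a basis of $E$ in which $\iota(\Zp^n\times\OC^d)\subseteq\OC^n$. In this basis write $R=\sum_{|\alpha|\geq2}r_\alpha x^\alpha$. Convergence gives an $a\geq0$ with $\|r_\alpha\|\leq p^{a|\alpha|}$ for all $\alpha$. Replace $M$ by $p^{-k}M$, which only dilates $\iota^{-1}(M)$. This leaves $L$ unchanged and replaces $R(x)$ by
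\[ p^{-k}R(p^kx)=\sum_{|\alpha|\geq2}p^{k(|\alpha|-1)}r_\alpha x^\alpha. \]
Since $|\alpha|-1\geq|\alpha|/2$, the new series is integral for $k\geq2a$. For $k$ large enough, the new equation also defines $M$ on all of $(p\OC)^n$, which contains $\iota(D)$. Hence
\[ \iota^{-1}(M)\cap D=\{(t,y)\in D \mid y=R(\iota(t,y))\}. \]
By Lemma \ref{lem.hensel} this is the graph of an integral power series without constant term, which is a submanifold of dimension $n$ by \S\ref{sss.graph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.germ}]
Near $0$, the zero set of $F$ is a submanifold of codimension one, and it is transverse to $\BC(\cE)$ by Example \ref{ex.1n}. The graph obtained above is homeomorphic to $(p\Zp)^n\cong\Zp^n$.
\end{proof}

\begin{remark}\label{rem.closed}
Suppose the slopes of $\cE$ lie in $[0,1)$. Then $\cE(-\infty)$ has negative slopes, so $\ker\iota=H^0(\FF,\cE(-\infty))=0$. Theorem \ref{thm.main} is then unchanged if $\BC(\cE)$ is given the topology induced from $E$. To see this we may assume that the intersection is non-empty, so that the coordinates $(t,y)$ exist. The continuous map $P(x):=x-\iota(0,L(x))$ on $E$ sends $\iota(t,y)$ to $\iota(t,0)$. The image of $\iota$ is the preimage under $P$ of the finite-dimensional space $\iota(\Qp^n\times\{0\})$, so it is closed. Moreover, $t$ and $y$ are recovered continuously from $x=\iota(t,y)$ by means of $P(x)$ and $L(x)$. Thus $\iota$ is a closed embedding.
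\end{remark}

\end{document}
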